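\documentclass[10pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{lem}{Lemma}[section]
\newtheorem{prop}[lem]{Proposition}
\numberwithin{equation}{section}
\DeclareMathOperator{\inj}{inj}
\DeclareMathOperator{\conv}{conv}
\DeclareMathOperator{\Hess}{Hess}
\newcommand{\E}{\mathbb{E}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\I}{\mathcal{I}}
\newcommand{\nv}{\nabla^{\mathrm v}}
\newcommand{\nh}{\nabla^{\mathrm h}}
\newcommand{\named}[2]{\par\vskip 5pt\noindent\textbf{#1:} \textit{#2}\par\vskip 5pt}
\newcommand{\proofof}[1]{\par\vskip 5pt\noindent\underline{\textit{Proof of #1.}}\par\vskip 5pt}

\title{When One Preserved Distance Suffices}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
A function between complete Riemannian manifolds of the same dimension $n\geq 2$ is a Riemannian covering once it preserves a single distance that is small relative to their curvatures and injectivity radii. For continuous self-maps of a closed manifold, any distance below one eighth of the convexity radius suffices. For arbitrary self-maps and $n\geq 4$, no fraction of the convexity radius does. This disproves a conjecture of Mainkar and Schmidt.
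\end{abstract}
\maketitle

\section{\bf Introduction}

Throughout, $X$ and $Y$ are smooth, connected, complete Riemannian manifolds of the same dimension $n\geq 2$. For a function $f:X\to Y$, let $P_f$ be the set of positive values $r$ of $d_X$ such that
$$d_X(x,y)=r\implies d_Y(f(x),f(y))=r,$$
and let $SP_f\subset P_f$ consist of those $r$ for which the converse also holds. Beckman and Quarles proved that a self-map of Euclidean space $\E^n$ with $P_f\neq\emptyset$ is an isometry \cite{BQ}. Mainkar and Schmidt proposed an extension in terms of the convexity radius $\conv(X)$.

\named{Conjecture \cite{MS}}{A function $f:X\to X$ is an isometry whenever $P_f$ contains a number $r<\conv(X)$.}

This is known for real hyperbolic spaces and round spheres; see the references in \cite{MS}. Berestovski\u{\i} \cite{Be} and Andreev \cite{An} treat bijections with $SP_f\neq\emptyset$ of a class of CAT(0) spaces that includes Hadamard manifolds. The main theorems of \cite{MS} assume that $f$ is surjective or continuous and that $r\in SP_f$. Each also needs one further hypothesis: a second such distance with irrational ratio to $r$; two-point homogeneity, with $r<\frac23\conv(X)$; or a periodic geodesic flow whose period has irrational ratio to $r$. We know of no later progress.

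For noncompact manifolds, the conclusion has to allow Riemannian coverings.

\vskip 5pt\noindent\textbf{Example:} Let $a,b$ freely generate a Schottky group acting on $\mathbb H^n$, let $\Gamma=\langle b^jab^{-j}\mid j\geq0\rangle$, and let $X=\Gamma\backslash\mathbb H^n$. Then $\conv(X)>0$. Since $b\Gamma b^{-1}\subsetneq\Gamma$, the map $\Gamma x\mapsto\Gamma bx$ is a noninjective Riemannian covering of $X$ by itself. It preserves all distances below the injectivity radius $\inj(X)$.\vskip 5pt

Our first theorem reaches this conclusion from one small distance, preserved in one direction, with no other assumption on $f$. Sectional curvature is denoted by $K$.

\named{Theorem A}{For each $n\geq2$ there is $\epsilon_n>0$ with the following property. If $X$ and $Y$ both satisfy $|K|\leq\epsilon_n^2/r^2$ and $\inj\geq r/\epsilon_n$, then every function $f:X\to Y$ with $r\in P_f$ is a Riemannian covering.}

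\named{Corollary}{If $X$ is closed or homogeneous, there is $r_0>0$ such that every function $f:X\to X$ with $(0,r_0)\cap P_f\neq\emptyset$ is an isometry.}

On closed manifolds, the assumptions on $f$ made in \cite{MS} give an explicit range of distances with no further hypothesis.

\named{Theorem B}{Let $X$ be closed and $r<\frac18\conv(X)$. If $f:X\to X$ is continuous with $r\in P_f$, or surjective with $r\in SP_f$, then $f$ is an isometry.}

The conjecture itself fails even for closed manifolds. The next theorem shows that neither the curvature bound in Theorem A nor the assumptions on $f$ in Theorem B can be dropped, however much the constants are decreased.

\named{Theorem C}{For each $n\geq4$ and $\theta>0$ there are a closed negatively curved $n$-manifold $X$, a number $r<\theta\conv(X)$, and a function $f:X\to X$ with $r\in P_f$ whose image consists of $6n+1$ points. The universal cover of $X$, whose convexity radius is infinite, also has such a self-map.}

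Some cases remain undecided. We do not know whether Theorem C holds for $n=2,3$, or whether Theorem B holds for all complete $X$ and all $r<\conv(X)$. In particular, the theorems of \cite{MS} cover some cases that ours do not. The constant $\epsilon_n$ comes from a compactness argument and is not explicit.

For Theorems A and B we rescale so that $r=1$. Call a manifold \textit{$\epsilon$-Euclidean} if $|K|\leq\epsilon^2$ and $\inj\geq1/\epsilon$. Let $\phi_t$ be the geodesic flow on the unit tangent bundle $SX$.

\named{Continuity Theorem}{If $X$ and $Y$ are $\epsilon$-Euclidean, with $\epsilon$ small in terms of $n$, then every $f:X\to Y$ with $1\in P_f$ is continuous.}

\named{Regularity Theorem}{If $\inj(X),\inj(Y)>3$, then every continuous $f:X\to Y$ with $1\in P_f$ is a local diffeomorphism. Moreover, the function $u_f(v)=|(df^*)^{-1}v|^2$ on $SX$ satisfies $u_f\circ\phi_1=u_f$.}

The method of \cite{MS} is to produce ever smaller preserved distances. We use instead that $u_f$ is quadratic on each fiber. Integral identities from tensor tomography then show that $u_f$ is constant along geodesics, and this forces $u_f=1$.

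Theorem C combines a coloring argument with the following construction. A set is \textit{$r$-equilateral} if any two of its points are at distance $r$.

\named{Equilateral Sets Theorem}{Given $n\geq4$, $m\geq2$ and $\theta>0$, some closed negatively curved $n$-manifold $X$ contains an $r$-equilateral set of $m$ points with $r<\theta\conv(X)$.}

Eppstein \cite{Ep} showed that complete metrics on $\R^3$ can have arbitrarily large equilateral sets; what we add is control of curvature and convexity. Sending color classes to an equilateral set is the idea of \cite[Example 3]{MS}, where the target has larger dimension. Our colorings come from Baire category, in analogy with the work on typical norms of Matou\v{s}ek \cite{Ma}, Alon--Buci\'c--Sauermann \cite{ABS}, and Alon--Buci\'c--Davies \cite{ABD}.

Sections \ref{Cont} and \ref{Reg} prove the Continuity and Regularity Theorems. Section \ref{Per} studies functions invariant under $\phi_1$, section \ref{Equi} constructs the equilateral sets, and section \ref{Main} deduces Theorems A--C.

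\section{\bf Continuity Theorem}\label{Cont}

Write $S^x_s$ for the metric sphere with center $x$ and radius $s$. The first lemma is a case of \cite[Lemma 2.4]{MS}.

\begin{lem}\label{meet}
If $3s<\inj(X)$ and $d(x,y)\leq2s$, then $S^x_s\cap S^y_s\neq\emptyset$.
\end{lem}

\begin{proof}
On the connected set $S^y_s$, the function $d(x,\cdot)$ takes the values $|d(x,y)-s|\leq s$ and $d(x,y)+s\geq s$.
\end{proof}

We need finite Euclidean configurations like those of \cite{BQ,Ty}, chosen so that they survive a perturbation of the metric. A \textit{framework} is a finite connected graph whose vertices are placed in $\E^n$, with adjacent vertices at distinct points. It is \textit{independent} if the map from placements to lists of edge lengths is a submersion at the given placement. Examples are a nondegenerate simplex, two nondegenerate $n$-simplices with a common facet, and a closed polygon not contained in a line.

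An \textit{$s$-link} is an independent framework with unit edges and two marked vertices, its ends, at distance $s>0$. Its \textit{spans} are the distances between the ends in all placements of the same graph in $\E^n$ with unit edges. Call $s$ \textit{forced} if some $s$-link has no span other than $s$. A single edge shows that $1$ is forced.

\begin{lem}\label{subst}
An independent framework remains independent when an edge $ab$ of length $s$ is replaced by an $s$-link with ends $a,b$ whose other vertices are new.
\end{lem}

\begin{proof}
Prescribe rates of change for the edge lengths. Choose velocities for the vertices of the link that realize the rates on its edges. They change $|a-b|$ at some rate. Choose velocities for the old framework that realize this rate on $ab$ and the prescribed rates elsewhere. After an infinitesimal rigid motion is added to the first choice, the two choices agree at $a$ and $b$.
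\end{proof}

\begin{lem}\label{forced}
There are arbitrarily small forced numbers.
\end{lem}

\begin{proof}
If $s$ and $t$ are forced, so is $st$: dilate an $s$-link by $t$ and replace its edges by $t$-links. It is therefore enough to find one forced number less than $1$.

Suppose a nondegenerate $n$-simplex has forced edge lengths, and let $h$ be twice one of its altitudes. We claim that $h$ is forced. Join the simplex to its mirror image in the corresponding facet, and replace all edges by links forcing their lengths. The result is an $h$-link whose spans lie in $\{0,h\}$.

For the regular unit simplex, $h$ equals $\beta=\sqrt{2+2/n}$. Insert two of these links into a triangle with sides $\beta,\beta,1$. If either had span $0$, the other would have span $1$. Hence $\beta$ is forced.

For general $h$, some power $c=\beta^j>h$ lies outside $h\mathbb Z$. Otherwise $\beta\in(1,2)$ would be a rational number whose powers have bounded denominators. Let $(N-1)h<c<Nh$. Take a noncollinear polygon with one side of length $c$ and $N$ sides of length $h$, and insert links. By the triangle inequality, none of the $h$-links can have span $0$. This proves the claim.

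If $n\geq3$, a simplex with a regular base of side $\beta$ and unit lateral edges has altitude $1/n$, so $2/n$ is forced. If $n=2$, the triangle with sides $\sqrt3,\sqrt3,1$ forces $\sqrt{11/3}$, and then the triangle with sides $1,1,\sqrt{11/3}$ forces $1/\sqrt3$.
\end{proof}

Fix $\eta=1/100$.

\begin{lem}\label{coarse}
Let $X,Y$ be $\epsilon$-Euclidean, with $\epsilon$ small in terms of $n$, and let $1\in P_f$. For each $x\in X$ there is a linear isometry $O_x:T_xX\to T_{f(x)}Y$ such that
$$|\exp_{f(x)}^{-1}f(\exp_xv)-O_xv|\leq\eta\quad\text{whenever }|v|\leq1.$$
In particular, $d(f(x),f(y))\leq d(x,y)+\eta$ whenever $d(x,y)\leq1$.
\end{lem}

\begin{proof}
Let $f_k:X_k\to Y_k$ be such maps with $\epsilon_k\to0$. By Rauch's theorem, in normal coordinates about arbitrary points the distance functions of $X_k$ and $Y_k$ converge to the Euclidean one, uniformly on bounded sets.

Fix a forced $s<1$. We claim that for large $k$,
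$$d(x,y)=s\implies d(f_k(x),f_k(y))\leq3s.$$
Otherwise, pass to a subsequence with offending pairs, and choose normal coordinates in which $x=0$ and $y=se_1$. Complete $xy$ to a Euclidean equilateral triangle and replace the other two sides by links forcing $s$. The resulting framework, including the edge $xy$, is independent. Prescribing the rate zero on $xy$ and subtracting a rigid motion, we see that the lengths of the remaining edges define a submersion even with $x$ and $y$ held fixed. So some closed disc of such placements is mapped homeomorphically onto a ball about $(1,\dots,1)$.

On this disc, the edge lengths measured in $X_k$ converge uniformly to the Euclidean ones. By Brouwer's theorem, for large $k$ some placement in the disc has unit edges in $X_k$. Apply $f_k$ and take a subsequential limit in normal coordinates about $f_k(x)$. We obtain placements of both links in $\E^n$ with unit edges. Thus the limit of $d(f_k(x),f_k(y))$ is at most $2s$, a contradiction.

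By the claim and Lemma \ref{meet}, points at distance at most $2s$ have images at distance at most $6s$. Subdividing geodesics gives, for large $k$ and all $x,y$,
$$d(f_k(x),f_k(y))\leq3d(x,y)+6s.$$
Now write $f_k$ in normal coordinates about arbitrary points $x_k$ and $f_k(x_k)$. Since $s$ can be arbitrarily small, the Arzel\`a--Ascoli argument gives a subsequence converging uniformly on bounded sets to a Lipschitz self-map of $\E^n$ fixing $0$. Each Euclidean unit pair is a limit of unit pairs of $X_k$, so the limit map preserves the distance $1$. It is orthogonal by \cite{BQ}. Hence no sequence of counterexamples to the lemma has $\epsilon_k\to0$.
\end{proof}

\proofof{Continuity Theorem}
Take $\epsilon$ so small that Lemma \ref{coarse} applies. By Jacobi field comparison we may also assume the following in both manifolds: where $\frac12\leq d\leq2$, the Hessian of $d$ in either variable and its mixed second derivative have norm at most $3$. Write $\bar x=f(x)$ and put
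$$\omega=\lim_{t\downarrow0}\ \sup\{d(\bar x,\bar y)\mid d(x,y)\leq t\}\leq\eta.$$
Suppose $\omega>0$. Take a sequence of pairs $x,y$ with $d(x,y)\to0$ and $\delta=d(\bar x,\bar y)\to\omega$. The estimates below hold far enough along this sequence.

Let $v$ be the unit vector such that $O_xv$ points toward $\bar y$, and let $z=\exp_xv$. The direction from $\bar x$ to $\bar z$ is within $\eta$ of $O_xv$, so
\begin{equation}\label{drop}
d(\bar y,\bar z)\leq1-(1-\eta)\delta+\tfrac32\delta^2\leq1-\delta/2.
\end{equation}

Choose $b\in S^z_1$ so that the directions from $z$ to $b$ and to $y$ make the angle $\eta$. Then $d(b,y)\leq2\eta$, and hence $d(\bar b,\bar y)\leq3\eta$. The gradient of the restriction of $d(y,\cdot)$ to $S^b_1$ has length $\sin\eta$ at $z$. By the Hessian bound, it has length at least $\eta/2$ within a fixed distance of $z$. Since $d(y,z)\to1$, following this gradient forward or backward leads to a point $w\in S^b_1\cap S^y_1$ with $d(z,w)\to0$.

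We have $d(\bar y,\bar w)=d(\bar b,\bar w)=d(\bar b,\bar z)=1$. Use (\ref{drop}), and integrate the mixed derivative of $d$ over the product of the segments $\bar y\bar b$ and $\bar z\bar w$:
$$\delta/2\leq d(\bar y,\bar w)-d(\bar y,\bar z)-d(\bar b,\bar w)+d(\bar b,\bar z)\leq3\,d(\bar y,\bar b)\,d(\bar z,\bar w)\leq9\eta\,d(\bar z,\bar w).$$
In the limit, $\omega/2\leq9\eta\omega$, which is false. So $\omega=0$ and $f$ is continuous. \qed

\section{\bf Regularity Theorem}\label{Reg}

In this section $\inj(X),\inj(Y)>3$, and $f:X\to Y$ is continuous with $1\in P_f$. Define continuous maps $\Phi_x:S_xX\to S_{f(x)}Y$ by $\exp\Phi_x(v)=f(\exp v)$.

The next proof is a variant of Hopf's extension of the Borsuk--Ulam theorem; see \cite{AKV,SMV} for closely related statements.

\begin{lem}\label{onto}
Each $\Phi_x$ is surjective.
\end{lem}

\begin{proof}
Let $S=S_xX$ and $D(v,w)=d(\exp v,\exp w)$. If $\Phi_x$ omits a point, stereographic projection gives a continuous $F:S\to\R^{n-1}$ with $F(v)\neq F(w)$ whenever $D(v,w)=1$. This property survives uniformly small perturbations of $F$. So we may assume that the first coordinate of $F$ attains its maximum at only one point $e$.

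For $0\leq t<1$ and $v\in S$, let $a_t(v)$ be the point where the ray from $te$ in direction $v$ meets $S$. The odd map $v\mapsto F(a_t(v))-F(a_t(-v))$ is a section of the sum of $n-1$ tautological line bundles over $\R P^{n-1}$. The mod $2$ Euler number of this bundle is $1$.

Call a zero \textit{long} if $D(a_t(v),a_t(-v))>1$. No zero has $D=1$, so the total mod $2$ index of the long zeros is independent of $t$. At $t=0$ every zero is long, because $D(v,-v)=2$. Hence long zeros exist for all $t<1$. As $t\to1$, the corresponding chords subconverge to a chord with distinct ends that contains $e$. One end is $e$, and $F$ has the same value at the other. This contradicts the choice of $e$.
\end{proof}

\begin{lem}\label{position}
Given $v_0\in S_xX$, there are $v_1,\dots,v_n\in S_xX$ such that any $n$ of $v_0,\dots,v_n$ are linearly independent, and so are any $n$ of $\Phi_x(v_0),\dots,\Phi_x(v_n)$.
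\end{lem}

\begin{proof}
The first condition defines a dense subset of $(S_xX)^n$. The second defines an open subset, which is nonempty by Lemma \ref{onto}.
\end{proof}

The next lemma uses the usual bootstrap for functional equations; compare \cite{Ja}.

\begin{lem}\label{web}
Let $H,\bar H$ be smooth functions near $0\in\R^n$, none of whose first partial derivatives vanish. Let $f_0,\dots,f_n$ be continuous functions near $0\in\R$. Suppose all these functions vanish at the origin and
\begin{equation}\label{fe}
f_0(H(t_1,\dots,t_n))=\bar H(f_1(t_1),\dots,f_n(t_n)).
\end{equation}
Then near $0$, the functions $f_1,\dots,f_n$ are either all constant or all smooth with nonzero derivative.
\end{lem}

\begin{proof}
Variables that are not displayed are set to zero. Suppose one of $f_1,\dots,f_n$, say $f_1$, is injective on no neighborhood of $0$. Choose $a_k\neq b_k$ tending to $0$ with $f_1(a_k)=f_1(b_k)$. On a fixed closed interval $I$ about $0$, the maps $T_k=H(b_k,\cdot)\circ H(a_k,\cdot)^{-1}$ have no fixed points, converge uniformly to the identity, and satisfy $f_0\circ T_k=f_0$. The $T_k$-orbit of one endpoint crosses $I$ in steps whose size tends to zero, and $f_0$ is constant on this orbit. By continuity $f_0$ is constant on $I$. Varying one $t_i$ at a time in (\ref{fe}) shows that every $f_i$ is constant near $0$.

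Otherwise $f_1,\dots,f_n$ are strictly monotone near $0$, and by (\ref{fe}) so is $f_0$. Thus $f_0$ is differentiable almost everywhere. Given a small $t_1$, choose a small $t_2$ such that $f_0$ is differentiable at $H(t_1,t_2)$. Solving (\ref{fe}) for $f_1$ by the implicit function theorem shows that $f_1$ is differentiable at $t_1$. In this way $f_1,\dots,f_n$, and then $f_0$, are differentiable everywhere near $0$.

For $i\neq j$, differentiate (\ref{fe}) in $t_i$ and in $t_j$, eliminate $f_0'$, and set all variables except $t_i$ to zero. The result has the form
$$f_i'(t_i)=f_j'(0)\,E_{ij}(t_i,f_i(t_i)),$$
with $E_{ij}$ smooth and nowhere zero. So $f_i$ is smooth. Since $f_i$ is not constant, $f_j'(0)\neq0$, and $f_i'$ does not vanish.
\end{proof}

\proofof{Regularity Theorem}
Fix $x$, choose $v_0,\dots,v_n$ as in Lemma \ref{position}, and put $z_i=\exp v_i$. Apply Lemma \ref{position} at $z_i$, starting with the direction toward $x$. It gives $b_1,\dots,b_{n-1}\in S^{z_i}_1$ such that the unit spheres about $x,b_1,\dots,b_{n-1}$ have independent normals at $z_i$, and the unit spheres about their images have independent normals at $f(z_i)$. Near $z_i$ and $f(z_i)$, the sets
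$$C_i=\bigcap_jS^{b_j}_1\quad\text{and}\quad\bar C_i=\bigcap_jS^{f(b_j)}_1$$
are therefore smooth curves, transverse to $S^x_1$ and $S^{f(x)}_1$ respectively. Parametrize them with $z_i$ and $f(z_i)$ at $0$. As $f(C_i)\subset\bar C_i$, the restriction of $f$ becomes a continuous real function $f_i$ defined near $0$.

For $y$ near $x$, let $t_i(y)$ be the parameter of the unique point of $C_i\cap S^y_1$ near $z_i$. By the implicit function theorem, $t_i$ is smooth and its gradient at $x$ is a nonzero multiple of $v_i$. Define $\bar t_i$ near $f(x)$ in the same way. Uniqueness gives $\bar t_i\circ f=f_i\circ t_i$.

By the choice of the $v_i$, both $(t_1,\dots,t_n)$ and $(\bar t_1,\dots,\bar t_n)$ are charts. Moreover, $t_0=H(t_1,\dots,t_n)$ and $\bar t_0=\bar H(\bar t_1,\dots,\bar t_n)$, where no first partial derivative of $H$ or $\bar H$ vanishes. In these charts $f=f_1\times\dots\times f_n$, and (\ref{fe}) holds. By Lemma \ref{web}, near $x$ the map $f$ is either constant or a local diffeomorphism. The two alternatives define disjoint open subsets of the connected manifold $X$. Since $f$ is not constant, the second holds everywhere.

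Finally, $d_Y(f(x),f(z))$ is constant on the hypersurface $d_X(x,z)=1$ of $X\times X$. At the point $(x,z)=(x,\exp v)$, its differential is therefore $\mu$ times that of $d_X$, for some $\mu\in\R$. By the first variation formula,
\begin{equation}\label{mu}
df_x^*\,\Phi_x(v)=\mu v\quad\text{and}\quad df_z^*\,\phi_1\Phi_x(v)=\mu\,\phi_1v.
\end{equation}
Hence $\mu\neq0$ and $u_f(v)=\mu^{-2}=u_f(\phi_1v)$. \qed

\section{\bf Periodic Polynomials}\label{Per}

Let $G$ be the generator of $\phi_t$. Let $\I_m$ be the space of smooth functions $p$ on $SX$ that are polynomials of degree at most $m$ on each fiber and satisfy $p\circ\phi_1=p$. Then $G\I_m\subset\I_{m+1}$, and the Regularity Theorem gives $u_f\in\I_2$.

The vertical and horizontal gradients $\nv p(v)$ and $\nh p(v)$ lie in $v^\perp$. Write $(\cdot,\cdot)$ and $\|\cdot\|$ for the $L^2$ product and norm of the Liouville measure, which $\phi_t$ preserves. Let $R$ be the operator $w\mapsto R(w,v)v$. For compactly supported smooth $p$ and $q$,
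\begin{align}
(n-1)(Gp,q)&=(\nh p,\nv q)-(\nv p,\nh q),\label{comm}\\
(n-1)\|Gp\|^2&=2(\nh p,\nv Gp)-\|\nh p\|^2+(R\nv p,\nv p).\label{pestov}
\end{align}
Formula (\ref{comm}) is the third commutator formula of \cite[Lemma 2.1]{PSU}, integrated against $q$. Formula (\ref{pestov}) is the Pestov identity \cite[Proposition 2.2]{PSU}, rewritten using $[G,\nv]=-\nh$. If $p$ has degree at most $m$ on $S_xX$, expansion in spherical harmonics gives
\begin{equation}\label{harm}
\int_{S_xX}|\nv p|^2\leq m(m+n-2)\int_{S_xX}p^2.
\end{equation}

\begin{lem}\label{jacobi}
For $p\in\I_m$ and $v\in SX$, let $J_p$ be the Jacobi field along $\exp(tv)$ with $J_p(0)=\nv p(v)$ and $J_p'(0)=-\nh p(v)$. Then $J_p(k)=\nv p(\phi_kv)$ for every integer $k$.
\end{lem}

\begin{proof}
Let $I$ be any normal Jacobi field along this geodesic. Differentiating $p\circ\phi_k=p$ shows that
$$\langle\nv p(\phi_tv),I'(t)\rangle+\langle\nh p(\phi_tv),I(t)\rangle$$
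has the same value at $t=0$ and $t=k$. At $t=0$ it equals the Wronskian $\langle J_p,I'\rangle-\langle J_p',I\rangle$, which is constant in $t$. Now take $I(k)=0$ with $I'(k)$ arbitrary.
\end{proof}

\begin{prop}\label{flat}
If $X$ is $\epsilon$-Euclidean, with $\epsilon$ small in terms of $n$, then $Gu=0$ for every bounded $u\in\I_2$.
\end{prop}

\begin{proof}
Constants $C$ depend only on $n$. Fix $o\in X$ and regard $\chi=e^{-n\epsilon d(o,\cdot)}$ as a function on $SX$. Volume comparison gives $\|\chi\|<\infty$. Also $|\nabla\chi|\leq n\epsilon\chi$, and $\chi\circ\phi_t\leq e^{n\epsilon}\chi$ for $|t|\leq1$. We claim that
\begin{equation}\label{contract}
\|\chi Gp\|\leq C\sqrt\epsilon\,\|\chi p\|\quad\text{for all }p\in\I_3\text{ with }\|\chi p\|<\infty.
\end{equation}

In a parallel frame, any Jacobi field satisfies $|J(\pm1)-J(0)\mp J'(0)|\leq C\epsilon^2(|J(0)|+|J'(0)|)$. By the parallelogram law,
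$$(2-C\epsilon^2)\big(|J(0)|^2+|J'(0)|^2\big)\leq|J(1)|^2+|J(-1)|^2.$$
Apply this to $J_p$, multiply by $\chi^2$, and integrate. By Lemma \ref{jacobi},
$$(2-C\epsilon^2)\big(\|\chi\nv p\|^2+\|\chi\nh p\|^2\big)\leq2e^{2n\epsilon}\|\chi\nv p\|^2.$$
Together with (\ref{harm}), this gives $\|\chi\nh p\|\leq C\sqrt\epsilon\,\|\chi p\|$.

If $q$ is compactly supported and has degree at most $3$ on fibers, then $Gq$ has degree at most $4$. So (\ref{pestov}) and (\ref{harm}) give $\|Gq\|\leq C(\|\nh q\|+\epsilon\|q\|)$. By smooth approximation on $X$, this applies to $q=\chi_jp$, where $\chi_j=\max\{\chi-1/j,0\}$. We obtain
$$\|\chi_jGp\|\leq C\big(\|\chi\nh p\|+\epsilon\|\chi p\|\big).$$
Letting $j\to\infty$ proves (\ref{contract}).

Put $w=Gu\in\I_3$. By (\ref{contract}), $\|\chi w\|<\infty$. The mean of $w$ on each orbit segment of length $1$ is zero, so $|w(v)|\leq\int_0^1|Gw(\phi_tv)|\,dt$. Therefore
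$$\|\chi w\|\leq e^{n\epsilon}\|\chi Gw\|\leq C\sqrt\epsilon\,\|\chi w\|,$$
and $w=0$ when $\epsilon$ is small.
\end{proof}

On closed manifolds, the following estimate replaces the curvature bound.

\begin{lem}\label{growth}
If $0<T<\conv(X)$, then every normal Jacobi field $J$ along a unit speed geodesic with $J(0)=0$ satisfies $|J'(0)|\leq\frac2T|J(T)|$.
\end{lem}

\begin{proof}
The convexity radius is at most the focal radius \cite[Theorem 2.6]{Di}. That is, the length of a nontrivial normal Jacobi field increases for time at least $T$ as one moves away from a zero.

In a parallel normal frame, let $A$ be the matrix Jacobi field with $A(0)=0$ and $A'(0)=I$. Then $M=A^*A$ is positive definite and increasing on $(0,T]$. Put $N(t)=\int_t^TM^{-1}$. By reduction of order, $D=AN$ is a matrix Jacobi field with $D(T)=0$ and $(A')^*D-A^*D'=I$. The last identity gives $D(0)=I$. Monotonicity away from the zero at $T$ now yields $NMN=D^*D\leq I$.

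It follows that $(N^{-1})'=(NMN)^{-1}\geq I$ on $(0,T)$, and so $N(t)\leq t^{-1}I$. Therefore
$$\tfrac T2\,M(T)^{-1}\leq N(T/2)\leq\tfrac2T\,I,$$
which gives $M(T)\geq\frac{T^2}4I$.
\end{proof}

\begin{prop}\label{closed}
If $X$ is closed and $\conv(X)>8$, then $Gu=0$ for every $u\in\I_2$.
\end{prop}

\begin{proof}
Let $p=Gu\in\I_3$ and $q=Gp\in\I_4$. By (\ref{comm}), $(n-1)\|q\|^2$ is the integral over $SX$ of the Wronskian $W=\langle J_p,J_q'\rangle-\langle J_p',J_q\rangle$. Write each of $J_p,J_q$ as the sum of a Jacobi field vanishing at $0$ and one vanishing at $8$. Fields with a common zero have zero Wronskian. Evaluating the other two terms at $0$ and using Lemma \ref{growth}, we find
$$|W|\leq\tfrac14\big(|J_p(0)||J_q(8)|+|J_p(8)||J_q(0)|\big).$$
Lemma \ref{jacobi}, the Cauchy--Schwarz inequality and (\ref{harm}) give
$$(n-1)\|q\|^2\leq\tfrac12\|\nv p\|\,\|\nv q\|\leq\tfrac12\sqrt{12(n+1)(n+2)}\,\|p\|\,\|q\|.$$
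Since $(n+1)(n+2)\leq12(n-1)^2$, we get $\|q\|\leq6\|p\|$. But along each orbit, $p$ has period $1$ and mean zero. Wirtinger's inequality, integrated over $SX$, gives $\|q\|\geq2\pi\|p\|$. Hence $p=0$.
\end{proof}

\section{\bf Equilateral Sets Theorem}\label{Equi}

In this section $n\geq4$ and $m\geq2$. The formula for a conformal change of metric implies that, for each tangent plane $\Pi$,
\begin{equation}\label{conformal}
e^{2\psi}K_{e^{2\psi}g}(\Pi)\leq K_g(\Pi)-\operatorname{tr}_\Pi\Hess_g\psi.
\end{equation}

The model for the next construction is a Euclidean plane with $m$ flat sheets attached along lines that cross in pairs. The $i$th point lies far out on the $i$th sheet, and the shortest route between two of the points passes through the crossing of their lines. As in the theory of equilateral sets in normed spaces \cite{Br}, Brouwer's theorem removes the errors.

\begin{lem}\label{hadamard}
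Some complete negatively curved metric on $\R^n$ has an equilateral set of $m$ points.
\end{lem}

\begin{proof}
\textit{The lines.} For $1\leq i\leq m$, let $\ell_i=\{(i+\lambda,i\lambda)\mid\lambda\in\R\}\subset\E^2$. The lines $\ell_i$ and $\ell_j$ cross at $q_{ij}=(i+j,ij)$, which has parameter $\lambda=j$ on $\ell_i$. Choose $\alpha\in(0,\frac12)$ such that
$$|q-q'|\geq\alpha\big(|q-q_{ij}|+|q'-q_{ij}|\big)\quad\text{for }q\in\ell_i,\ q'\in\ell_j,\ i\neq j.$$
Choose Cartesian coordinates $(x_i,y_i)$ on $\E^2$ in which $\ell_i=\{y_i=0\}$.

Let $h$ be a smooth convex function with bounded derivative that equals $\lambda^2$ on $[0,m+1]$. Let $\beta$ be a smooth function supported in $(-\frac12,\frac12)$ with $\beta(0)=1$. For $s=(s_{ij})_{i<j}$ in the cube $|s_{ij}|\leq s_0$, define a function on $\ell_i$ by
$$c_i=\delta\,(h(\lambda)-i^2)+\sum_{j>i}s_{ij}\,\beta(\lambda-j).$$
Fix $\delta>0$ and then $s_0>0$ so small that each $c_i$, as a function of $x_i$, is convex with $|c_i'|\leq\alpha$. For $i<j$ we have $c_i(q_{ij})+c_j(q_{ij})=s_{ij}$, and hence
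\begin{equation}\label{route}
c_i(q)+|q-q'|+c_j(q')\geq s_{ij}\quad\text{for }q\in\ell_i,\ q'\in\ell_j.
\end{equation}

\textit{The sheets.} In an auxiliary plane, consider the unit speed curve
$$\Gamma_i(x)=\Big(\int_0^x\sqrt{1-(c_i')^2},\ c_i(x)\Big).$$
It is the graph of a convex function with slopes in $[-1,1]$. Let $\kappa_i\geq0$ be its curvature and $\nu_i$ its downward unit normal. The map $(\tau,x)\mapsto\Gamma_i(x)+\tau\nu_i(x)$, for $\tau\geq0$, parametrizes the region below the graph. In these coordinates the flat metric is $d\tau^2+(1+\tau\kappa_i)^2dx^2$.

\textit{The metric.} Let $B$ be the hyperbolic plane of curvature $-k^2$, and draw $m$ rays at equal angles from a point $o$. Let $B_i$ be the closed half-plane not containing $o$ whose boundary meets the $i$th ray perpendicularly at distance $a/k$ from $o$. For $a$ large in terms of $m$, these half-planes are disjoint. In Fermi coordinates on $B_i$ we have $g_B=dt^2+\cosh^2(kt)\,d\sigma^2$, where $t\geq0$ and the ray is $\sigma=0$.

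Let $\tau(t)$ be smooth and convex, zero on a neighborhood of $(-\infty,0]$, and equal to $t-1/k$ for $t\geq2/k$. On $B\times\E^2$ define
$$g_s=dt^2+\cosh^2(kt)\,d\sigma^2+\big(1+\tau(t)\kappa_i(x_i)\big)^2dx_i^2+\big(1+k^2\tau(t)\big)^2dy_i^2$$
over each $B_i$, and use the product metric elsewhere. This metric is smooth. It dominates the product metric, so it is complete.

Over $B_i$ the metric has the form $dt^2+\sum_jF_j(t,\xi_j)^2d\xi_j^2$, with each $F_j$ convex and nondecreasing in $t$. The curvature operator of such a metric is diagonal on the coordinate planes, with entries $-\partial_t^2F_j/F_j$ and $-\partial_tF_j\,\partial_tF_l/(F_jF_l)$. Thus $g_s$ has $K\leq0$.

\textit{The distances.} Let $U_i$ be the part of $B_i\times\E^2$ where $t\geq2/k$. The map $\pi_i=\Gamma_i(x_i)+\tau(t)\nu_i(x_i)$ does not increase lengths on $U_i$. It maps the slice $\sigma=y_i=0$ of $U_i$ isometrically onto the region below the curve $\Gamma_i+\nu_i/k$, which is also a graph with slopes in $[-1,1]$. For large $L$, let $p_i$ be the point of this slice with $\pi_i(p_i)=(0,-L)$. Fix $i<j$. The constants $C$ below are independent of $s$, $L$ and $k\geq1$.

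The segment from $(0,-L)$ to the point $(\Gamma_i+\nu_i/k)(x_i(q_{ij}))$ is steep, so it stays in this region. Its length is at most $L+c_i(q_{ij})+C/L$. Lift it to the slice, do the same for $j$, and join the two ends through $o$ inside $B\times\{q_{ij}\}$. This gives
\begin{equation}\label{upper}
d(p_i,p_j)\leq2L+s_{ij}+C/L+C/k.
\end{equation}

In particular, a minimizing geodesic from $p_i$ to $p_j$ has length at most $3L$. Since $1+k^2\tau\geq k$ on $U_i$, we have $|y_i|\leq3L/k$ where this geodesic first reaches $\partial U_i$. Let $q\in\ell_i$ have the same $x_i$-coordinate as that point. The height of $\pi_i$ there is at least $c_i(q)-1/k$, so the initial arc has length at least $L+c_i(q)-1/k$. The final arc in $U_j$ gives a point $q'\in\ell_j$ in the same way. The remaining arc has length at least $|q-q'|-6L/k$. By (\ref{route}),
\begin{equation}\label{lower}
d(p_i,p_j)\geq2L+s_{ij}-(6L+2)/k.
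\end{equation}

Fix $L$ and then $k$ so that the errors in (\ref{upper}) and (\ref{lower}) are at most $s_0/2$. Take the product with $\E^{n-4}$, and multiply the metric by $e^{2\delta'\rho^2}$, where $\rho$ is its distance function from a fixed point. Since $\rho^2$ is smooth with positive definite Hessian, (\ref{conformal}) shows that the new metric has $K<0$. For small $\delta'>0$, the new distances $d_{ij}(s)$ between the points satisfy
$$|d_{ij}(s)-2L-s_{ij}|\leq s_0$$
throughout the cube. They depend continuously on $s$. The map $s\mapsto(s_{ij}+2L-d_{ij}(s))$ therefore has a fixed point in the cube, and there all $d_{ij}$ equal $2L$.
\end{proof}

\begin{lem}\label{extend}
Let $g$ be a complete negatively curved metric on $\R^n$. Outside any given metric ball, $g$ can be modified, keeping $K<0$, so that the complement of a larger ball is isometric to the complement of a ball in a rescaled hyperbolic space.
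\end{lem}

\begin{proof}
Let the given ball be $\rho\leq\rho_0$ in polar coordinates, with $g=d\rho^2+h_\rho$. Then $\partial_\rho h_\rho>0$. Let $\bar h$ be the unit round metric, and choose $C\geq1$ with $C^2\sinh^2(\rho)\,\bar h\geq h_\rho$ on the annulus $\rho_0+1\leq\rho\leq\rho_0+2$. Let $\zeta(\rho)$ be a cutoff that increases from $0$ to $1$ across this annulus, and set
$$g_1=d\rho^2+(1-\zeta)h_\rho+\zeta\,C^2\sinh^2(\rho)\,\bar h.$$
The spherical part still has positive definite $\rho$-derivative, and $g_1$ has $K<0$ off the annulus.

Let $\psi(\rho)$ be smooth, zero for $\rho\leq\rho_0$, with $\psi',\psi''>0$ for $\rho>\rho_0$. Then $\Hess_{g_1}\psi$ is nonnegative everywhere and positive definite on the annulus. By (\ref{conformal}), $e^{2N\psi}g_1$ has $K<0$ for large $N$.

Beyond the annulus this metric has the form $dt^2+F(t)^2\bar h$ with $F$ increasing, and $K<0$ means that $F'>1$ and $F''>0$. At some $t_1$ in this range, choose $\lambda>0$ and $t_0$ so that $\lambda^{-1}\sinh\lambda(t-t_0)$ has the same value and derivative as $F$. Replace $F$ by this function for $t\geq t_1$. Smoothing near $t_1$ retains $F'>1$ and $F''>0$.
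\end{proof}

\proofof{Equilateral Sets Theorem}
We use two standard facts \cite[Corollary 2.2, Theorem 2.6, Lemma 3.3]{Di}. On a closed negatively curved manifold whose shortest noncontractible loop has length $l$,
\begin{equation}\label{systole}
\inj=l/2\quad\text{and}\quad\conv=l/4.
\end{equation}
Also, there are closed hyperbolic $n$-manifolds of arbitrarily large injectivity radius.

Take an $r$-equilateral set from Lemma \ref{hadamard}, and apply Lemma \ref{extend} to a ball containing it. Insert the resulting larger ball in place of a round ball in a suitably rescaled closed hyperbolic manifold. The new metric has $K<0$. It is bi-Lipschitz to the old one, with a constant independent of the hyperbolic manifold chosen. By (\ref{systole}), its injectivity and convexity radii can therefore be made arbitrarily large. The segments of length $r$ between the $m$ points lie in the unmodified ball, and they minimize once $r<\inj$. \qed

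\section{\bf Theorems A--C}\label{Main}

Theorems A and B share their last step.

\begin{lem}\label{finish}
Let $f$ be as in the Regularity Theorem. Suppose $u_f$ is bounded, $Gu_f=0$, and there is $C$ with $\max_{S_xX}u_f\leq C\min_{S_xX}u_f$ for all $x$. Then $f$ is a Riemannian covering.
\end{lem}

\begin{proof}
Write $u_f(v)=\langle Qv,v\rangle$ with $Q=(df^*df)^{-1}$, and let $\Lambda=\sup u_f$. Let $\gamma:[0,1]\to X$ be a unit speed geodesic along which $u_f(\dot\gamma)=\Lambda-\delta\geq\Lambda/2$. Along $\gamma$, the eigenvalues of $Q$ lie in $[\Lambda/(2C),\Lambda]$. So $Q^{-1}-\Lambda^{-1}\leq2C\Lambda^{-2}(\Lambda-Q)$, and
$$|df(\dot\gamma)|^2=\langle Q^{-1}\dot\gamma,\dot\gamma\rangle\leq\Lambda^{-1}+2C\Lambda^{-2}\delta.$$
The curve $f\circ\gamma$ has length at least $1$, and $\delta$ can be arbitrarily small. Hence $\Lambda\leq1$. Thus $df$ shortens no vector, the pullback metric is complete, and $f$ is a covering map.

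Now let $\gamma:[0,1]\to X$ be any unit speed geodesic. By Lemma \ref{meet}, $f\circ\gamma$ lies in the closed ball of radius $2$ about $f(\gamma(0))$, which is contractible. So the unit speed segment from $f(\gamma(0))$ to $f(\gamma(1))$ lifts to a path from $\gamma(0)$ to $\gamma(1)$. This lift has speed at most $1$, so it equals $\gamma$. Hence $|df(\dot\gamma(0))|=1$.
\end{proof}

\proofof{Theorem A}
Rescale so that $r=1$. For small $\epsilon_n$, the Continuity and Regularity Theorems apply. Let $A=(df_x^*)^{-1}$. Let $e_1,e_2$ be orthonormal eigenvectors of $A^*A$ for its largest and smallest eigenvalues $\lambda_1,\lambda_2$, and put $v_\pm=(e_1\pm e_2)/\sqrt2$. By (\ref{mu}), $Av_\pm$ is parallel to $\Phi_x(v_\pm)$. As $v_+\perp v_-$, Lemma \ref{coarse} gives
$$\frac{\lambda_1-\lambda_2}{\lambda_1+\lambda_2}=|\langle\Phi_x(v_+),\Phi_x(v_-)\rangle|\leq2\eta.$$
So $u_f$ varies by a factor of at most $2$ on each fiber. By $\phi_1$-invariance and Lemma \ref{meet}, it varies by a factor of at most $8$ between fibers over points at distance at most $2$.

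If $u_f$ exceeded $8$ somewhere on $S_xX$, it would exceed $1$ over the whole unit ball about $x$. Then $f$ would shorten a unit segment, which is impossible. Hence $u_f\leq8$. Proposition \ref{flat} gives $Gu_f=0$, and Lemma \ref{finish} applies. \qed

\proofof{Corollary}
The manifold $X$ has bounded curvature and positive injectivity radius, so Theorem A applies to all small $r$. If $X$ is closed, a Riemannian self-covering has degree one, by volume. If $X$ is homogeneous, a Riemannian self-covering maps each open ball onto a ball of the same radius, and hence of the same volume. It is therefore injective on each ball. \qed

\proofof{Theorem B}
Suppose first that $f$ is surjective and $r\in SP_f$. Since $r<\frac23\conv(X)$, \cite[Lemma 4.9]{MS} states that $d(x,y)<r$ if and only if $d(f(x),f(y))<r$. So the preimage of every open $r$-ball is open. If $\gamma$ is a unit speed geodesic, the intersections of the open $r$-balls about $\gamma(\pm(r-\delta))$ are neighborhoods of $\gamma(0)$ that shrink to $\gamma(0)$ as $\delta\downarrow0$. Thus $f$ is continuous in both cases.

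Rescale so that $r=1$. Then $\conv(X)>8$ and $\inj(X)\geq2\conv(X)>16$. The Regularity Theorem and Proposition \ref{closed} give $Gu_f=0$. The other hypotheses of Lemma \ref{finish} hold by compactness. So $f$ is a Riemannian covering, and it has degree one by volume. \qed

\vskip 5pt
For Theorem C, we perturb the metric so that few pairs of points are at distance $r$.

\begin{lem}\label{sparse}
Let $(X,g)$ be closed and negatively curved, and let $A\subset X$ be a finite $r$-equilateral set with $3r<\inj(X)$. There are metrics arbitrarily $C^\infty$-close to $g$ for which $A$ is $r$-equilateral and the following holds. For every finite $V\subset X\setminus A$, at most $3n|V|$ unordered pairs in $V\cup A$ meet $V$ and are at distance $r$.
\end{lem}

\begin{proof}
Call the minimizing segments between points of $A$ \textit{bars}. Let $\mathcal E$ be the separable Fr\'echet space of smooth functions $\psi$ with $\psi=0$ and $d\psi=0$ along all bars. By (\ref{systole}), there is an open neighborhood $\mathcal U$ of $0\in\mathcal E$ on which $g_\psi=e^{2\psi}g$ has $K<0$ and $\inj>3r$. For these metrics, the bars remain minimizing geodesics of length $r$.

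Fix a finite simple graph with vertex set $V\sqcup A$ and $N>n|V|$ edges, each meeting $V$. Consider pairs $(\psi,\mathbf x)$, where $\psi\in\mathcal U$ and $\mathbf x:V\to X\setminus A$ is injective. Call such a pair \textit{bad} if the ends of every edge are at $g_\psi$-distance $r$, and no two of the resulting segments make the angle $\pi$ at a common endpoint. We show that the functions $\psi$ occurring in bad pairs form a meager set.

At a bad pair, the derivative of the length of an edge $e$ in the direction $\varphi\in\mathcal E$ is $\int_e\varphi$. We claim that these $N$ functionals are linearly independent. If $\sum_e\omega_e\int_e\varphi=0$ for all $\varphi\in\mathcal E$, then the measure $\sum_e\omega_e\,ds|_e$ vanishes off the bars.

Each edge $e$ has an endpoint $z$ that lies on no bar tangent to $e$ at $z$. Indeed, otherwise $e$ and the bars at its two ends lie on a geodesic of length at most $3r$. That geodesic minimizes, so it contains at most two points of $A$. The two bars then coincide with each other and with $e$, although $e$ meets $V$.

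Take a short geodesic arc centered at $z$ and tangent to $e$. It meets the bars at most in $z$, and $e$ covers exactly one half of it. By injectivity and the angle condition, every other edge either contains the arc or meets it at most in $z$. The densities of the measure on the two halves therefore differ by $\omega_e$. So $\omega_e=0$, proving the claim.

Choose an $N$-dimensional subspace $W\subset\mathcal E$ on which these functionals are independent. Positive distances below the injectivity radius depend smoothly on the metric and the endpoints. So there are a closed neighborhood $\mathcal N$ of $\psi$ and a compact neighborhood $\mathcal K$ of $\mathbf x$ such that, near $\mathcal N\times\mathcal K$, the derivative of the edge lengths along $W$ is invertible. Let $Z$ be the closed set of $\psi'\in\mathcal N$ for which some $\mathbf x'\in\mathcal K$ has all edge lengths equal to $r$.

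Fix $\psi'\in Z$. The pairs $(\varphi,\mathbf x')$, with $\varphi\in W$ small and $\mathbf x'$ near $\mathcal K$, whose edges all have $g_{\psi'+\varphi}$-length $r$ form a manifold of dimension $n|V|<N$. Its projection to $W$ has measure zero. So $Z$ has empty interior. Countably many neighborhoods $\mathcal N\times\mathcal K$ cover the bad pairs, which proves meagerness.

There are countably many graphs. By Baire's theorem, some arbitrarily small $\psi$ occurs in no bad pair for any of them. For this metric and a finite $V\subset X\setminus A$, consider all segments of length $r$ that join points of $V\cup A$ and have an end in $V$. Each makes the angle $\pi$ at a common endpoint with at most two others. So we can select at least a third of them, no two making such an angle. The selection has at most $n|V|$ members.
\end{proof}

\proofof{Theorem C}
We may assume $\theta<\frac13$. Apply the Equilateral Sets Theorem with $m=6n+1$ to obtain $X$ and $A$, and perturb the metric by Lemma \ref{sparse}. By (\ref{systole}), a small perturbation retains $K<0$ and $r<\theta\conv(X)$.

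Call two points adjacent if they are at distance $r$. By Lemma \ref{sparse}, every nonempty finite $V\subset X\setminus A$ contains a point with at most $6n$ neighbors in $V\cup A$. By induction on $|V|$, coloring this point last, the identity of $A$ extends to a map $V\cup A\to A$ that gives adjacent points different values. Compactness of $A^X$, as in the de Bruijn--Erd\H{o}s theorem \cite{BE}, yields such an extension $f:X\to A$. Distinct points of $A$ are at distance $r$, so $r\in P_f$.

Finally, the projection $\widetilde X\to X$ from the universal cover preserves the distance $r$. The set $A$ lies in a convex ball of radius $2r$, so it lifts to an $r$-equilateral set in $\widetilde X$. Composing the projection, $f$, and this lift gives the required self-map of $\widetilde X$. \qed

\end{document}
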